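# Removing Local Extrema from Imprecise Terrains: One Half Is the Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

An imprecise terrain is a triangulated terrain whose vertex heights are known only up to intervals. We determine how well one can approximate the largest number of local extrema that can be removed by choosing the heights. Removing only minima or only maxima, whichever gains more, always achieves half of the optimum. We prove that no polynomial-time algorithm achieves any constant fraction above one half, unless P = NP. This holds even on a regular grid with the same error bound at every vertex. If the error bounds may differ by an arbitrarily small factor, it holds even when the triangulation may be subdivided at will.

We also give algorithms in terms of the *gap* between the natural upper and lower bounds on the number of extrema, in response to a question of Gray, Kammer, Löffler and Silveira. For a terrain with $n$ vertices, the problem is solvable exactly in polynomial time when the gap is bounded, and it has an approximation scheme when the gap is linear in $n$. For gaps of order $n^c$, for any fixed $0<c<1$, the threshold is exactly one half.

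## 1 Introduction

Measured elevation models contain many pits and peaks that the ground does not have. They trap simulated water and clutter every topological summary of the surface, so they are routinely removed. One would like to remove as many as possible without moving any point by more than its measurement error.

### 1.1 Terrains with error bounds

We use the model of Gray, Kammer, Löffler and Silveira [8]. An *imprecise terrain* is a triangulation $G$ of a polygon, with $n$ vertices, together with two height functions $F\le C$ on the vertices, the *floor* and the *ceiling*. A *realization* is a height function $T$ with $F\le T\le C$. The error is *uniform* if $F=f-\delta$ and $C=f+\delta$ for a measured terrain $f$ and a number $\delta$. In a *grid terrain*, the vertices are the integer points of a rectangle, and all unit squares are cut by parallel diagonals.

A *plateau* is a maximal connected set of vertices of equal height. It is a *local minimum* if it has no lower neighbor, and a *local maximum* if it has no higher neighbor. We write $\operatorname{lmin}(T)$ and $\operatorname{lmax}(T)$ for their numbers, and $\operatorname{ext}(T)$ for the sum.

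### 1.2 Removing as many extrema as possible

Call the local minima of the ceiling *pits* and the local maxima of the floor *peaks*. Let

$$K=\operatorname{lmin}(C)+\operatorname{lmax}(F).$$

Some realization always has at most $K$ extrema (Lemma 1). We say that $T$ *removes* $\operatorname{rem}(T)=K-\operatorname{ext}(T)$ extrema, and we write $\operatorname{rem}^*$ for the maximum over all realizations. With uniform error we have $K=\operatorname{ext}(f)$, so $\operatorname{rem}(T)$ is just the number of extrema saved compared with the measured terrain.

Let $\lambda^-$ be the least number of local minima of any realization, and $\lambda^+$ the least number of local maxima. The *gap* is

$$\Gamma=K-\lambda^--\lambda^+ .$$

Clearly $\operatorname{rem}^*\le\Gamma$. For a terrain in the canonical form of [8], $\Gamma$ is the difference between the upper and lower bounds in Equation (1) of that paper.

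Gray et al. [8] compute $\lambda^-$ and $\lambda^+$ in $O(n\log n)$ time. They prove that minimizing $\operatorname{ext}(T)$ is NP-hard, even within a factor of order $\log\log n$. As their main open question they ask whether any constructive result is possible, for example on realistic terrains or when the gap is small. Lubiw and Stroud [10] give a polynomial-time algorithm for triangulations of a polygon without interior vertices. To our knowledge, not even an approximation scheme for $\operatorname{rem}^*$ had been ruled out.

A related line of work simplifies functions on surfaces using persistent homology [7]. Bauer, Lange and Wardetzky [2] attain the lower bound efficiently for uniform error on a closed surface. They work with discrete Morse functions, which amounts to allowing a subdivision of the triangulation.

### 1.3 Results

Section 2 contains the algorithms. We first observe that the one-sided algorithm of [8] removes at least $\Gamma/2$ extrema. We then characterize $\operatorname{rem}^*$ as the size of a largest compatible system of valleys and ridges. This gives an exact polynomial-time algorithm for every fixed value of $\Gamma$. We also give an approximation scheme for $\Gamma=\Omega(n)$.

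Sections 3 and 4 prove the main result, Theorem 5. **For every $\varepsilon>0$, it is NP-hard to distinguish grid terrains with uniform error in which $(1-\varepsilon)\Gamma$ extrema can be removed from those in which at most $(\frac12+\varepsilon)\Gamma$ can.** So in the worst case nothing substantial is gained by treating minima and maxima together, even when almost all of them could be removed together. Since the terrains are grids, realistic-input assumptions on angles and edge lengths, such as those of [11], do not help.

The proof goes through a routing problem in a maze. Its recursive structure, and the idea of steering a bundle of paths past a sequence of boxes, come from the work of Chuzhoy, Kim and Nimavat on disjoint paths [4]. Their yes-instances leave many demands unrouted, whereas the exact threshold requires that all be routed. A further difficulty is that valleys have no prescribed destinations and may merge. We show that any realization that substantially beats one half contains long alternating bundles of valleys and ridges, and that such a bundle behaves like a single labeled path.

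Section 5 shows that the hardness persists for every polynomial size of the gap. It also persists under arbitrary subdivision when the error is nearly uniform.

## 2 Removing extrema with valleys and ridges

A *descending forest* of a height function is a rooted spanning forest of $G$ in which heights never increase on the way to a root. *Ascending forests* are defined symmetrically.

**Observation 1.** *The least number of roots of a descending forest of $T$ is $\operatorname{lmin}(T)$, and a forest attaining it has exactly one root in each local minimum. The same holds for ascending forests and local maxima.*

Indeed, a non-increasing path cannot leave a local minimum. Conversely, we can direct each local minimum towards one of its vertices, and every other plateau towards an edge that leaves it downwards.

### 2.1 Flooding removes half

The optimality statement and the running time in the next lemma are due to Gray et al. [8]; see also [6]. We include a proof because we also need to control the maxima.

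**Lemma 1.** *In $O(n\log n)$ time one can find a realization $T$ with $\operatorname{lmin}(T)=\lambda^-$ and $\operatorname{lmax}(T)\le\operatorname{lmax}(F)$. In particular $\operatorname{ext}(T)\le K$. The symmetric statement for maxima also holds.*

**Proof.** Start with $T=F$. While some local minimum $X$, other than the whole terrain, lies strictly below the ceiling, raise it until it reaches the ceiling or the height of a neighbor. The sweep of [8] carries out this process in $O(n\log n)$ time.

No step increases the number of local maxima. Let $Y$ be a local maximum after the step. If $Y$ is disjoint from $X$, it was a local maximum before. Otherwise $Y$ properly contains $X$, and each component of $Y\setminus X$ was a local maximum before.

If the final terrain is constant, it has one local minimum, which is optimal. Otherwise each local minimum $X$ contains a vertex $v$ with $T(v)=C(v)$. No neighbor $u$ of $X$ was ever raised, because a vertex that has just been raised has no lower neighbor, and heights never decrease. Hence $F(u)=T(u)>C(v)$ for all such $u$. Every realization therefore has a local minimum inside $X$, so $\operatorname{lmin}(T)=\lambda^-$.

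Finally, $\lambda^-\le\operatorname{lmin}(C)$ because $C$ is a realization. ∎

The two realizations of Lemma 1 remove at least $\operatorname{lmin}(C)-\lambda^-$ and $\operatorname{lmax}(F)-\lambda^+$ extrema, respectively. These numbers add up to $\Gamma$.

**Theorem 1.** *A realization that removes at least $\Gamma/2\ge\operatorname{rem}^*/2$ extrema can be found in $O(n\log n)$ time.*

### 2.2 Valleys and ridges

Represent each pit and each peak by one of its vertices. Order the pits by increasing ceiling height and the peaks by decreasing floor height, breaking ties arbitrarily.

- A *valley* of a pit $p$ is a path from $p$ to an earlier pit on which $F\le C(p)$.
- A *ridge* of a peak $q$ is a path from $q$ to an earlier peak on which $C\ge F(q)$.

A valley of $p$ and a ridge of $q$ *conflict* if they share a vertex and $C(p)<F(q)$. A *compatible system* consists of at most one valley per pit and at most one ridge per peak, with no conflicts.

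**Lemma 2.** *The largest size of a compatible system is $\operatorname{rem}^*$, and a system of size $x$ yields in polynomial time a realization that removes at least $x$ extrema. Moreover, at most $\Gamma$ pits and peaks have a valley or a ridge at all.*

**Proof.** Take a compatible system with $x^-$ valleys and $x^+$ ridges. Let $C'(v)$ be the minimum of $C(v)$ and the values $C(p)$ of all pits whose valley contains $v$. Define $F'$ symmetrically from the ridges. The definitions and the absence of conflicts give $F\le F'\le C'\le C$.

Let $X$ be a local minimum of $C'$, at height $t$. Then $X$ is a component of $\{C'\le t\}$. It contains a pit of height at most $t$: from any vertex of $X$ we can either descend along $C$, or follow the valley that lowered this vertex back to its pit. The earliest pit in $X$ has no valley in the system, since that valley would stay in $X$. Thus

$$\operatorname{lmin}(C')\le\operatorname{lmin}(C)-x^-,\qquad\text{and likewise}\qquad \operatorname{lmax}(F')\le\operatorname{lmax}(F)-x^+ .$$

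Lemma 1, applied to $(F',C')$, gives a realization with at most $K-x^--x^+$ extrema.

Conversely, let $T$ be a realization. For a pit $p$, let $D_p$ be the component of $\{T\le C(p)\}$ that contains $p$. If $D_p$ contains an earlier pit, choose a valley of $p$ inside $D_p$. The remaining sets $D_p$ are pairwise disjoint, because if two of them met, that of the later pit would contain the earlier pit. Each contains a local minimum of $T$. So we have chosen at least $\operatorname{lmin}(C)-\operatorname{lmin}(T)$ valleys. Choose ridges in the same way. At a vertex $v$ shared by a valley of $p$ and a ridge of $q$ we have $F(q)\le T(v)\le C(p)$, so there is no conflict.

For the last claim, choose a valley for every pit that has one, and no ridges. Then $C'$ is a realization, so $x^-\le\operatorname{lmin}(C)-\lambda^-$. Ridges are symmetric. ∎

### 2.3 Small gaps and large gaps

Schrijver [12] proved that the following problem is solvable in polynomial time for each fixed $k$. We are given a planar directed graph, $k$ pairs of terminals, a set of pairs of indices, and for each edge a subset of $\{1,\dots,k\}$. We must connect each terminal pair by a directed path, so that the listed pairs of paths are vertex-disjoint and each edge is used only by paths in its subset.

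By Lemma 2 there are at most $(n+1)^\Gamma$ ways to decide which pits and peaks receive a path and where each path ends. Each choice is an instance of Schrijver's problem with $k\le\Gamma$. We direct the edges of $G$ both ways and allow an edge for a path if both endpoints satisfy its height condition. We list a valley of $p$ together with a ridge of $q$ whenever $C(p)<F(q)$.

**Theorem 2.** *For every fixed bound on $\Gamma$, a realization with the minimum number of local extrema can be found in polynomial time.*

At the other extreme we use Baker's shifting technique [1].

**Theorem 3.** *A realization that removes at least $\operatorname{rem}^*-\varepsilon n$ extrema can be found in $n^{O(1/\varepsilon)}$ time. Hence there is a polynomial-time approximation scheme for terrains with $\Gamma=\Omega(n)$.*

**Proof.** Let $t=\lceil2/\varepsilon\rceil$ and divide $G$ into breadth-first layers. For $0\le r<t$, let $G_r$ be obtained by deleting the edges between layers $j$ and $j+1$ for all $j\equiv r\pmod t$. The graph $G_r$ has treewidth $O(t)$ [1, 3].

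We minimize the number of extrema on $G_r$ exactly. Rounding every height down to the nearest interval endpoint preserves descending and ascending forests, so $2n$ height values suffice. Use dynamic programming on a tree decomposition. A state records the heights of the vertices in a bag, their partition into the plateaus seen so far, and whether each plateau has a lower or a higher neighbor so far. This takes $n^{O(t)}$ time.

By Observation 1, restoring the deleted edges does not increase the number of extrema. Now take the two forests of an optimal realization on $G$. They have fewer than $2n$ edges in total, so for some $r$ at most $2n/t\le\varepsilon n$ of these are deleted. Each deletion creates one new root. So the best of the $t$ solutions has the required quality. The last statement follows from $\operatorname{rem}^*\ge\Gamma/2$. ∎

## 3 Routing through a maze

We now turn to hardness. Compass directions refer to the plane, and distances are in the maximum norm. The only topological fact we need is the following.

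> **Crossing fact.** If $x_1,x_2,x_3,x_4$ lie in this order on the boundary of a simple polygon, then every polygonal curve in the polygon from $x_1$ to $x_3$ meets every such curve from $x_2$ to $x_4$.

A *maze* with *letters* $1,\dots,k$ is a rectangle with integer corners that contains *barriers*. These are axis-parallel segments with integer endpoints, of three kinds:

- a *wall* admits no letter;
- a *lower gate* of value $\ell\in\{1,\dots,k\}$ admits the letters $i\ge\ell$;
- an *upper gate* of value $\ell\in\{1,\dots,k\}$ admits the letters $i\le\ell$.

Gates have length at least 2. Their endpoints lie on walls, and they meet no barrier elsewhere. The west, north and east sides of the rectangle are walls, and no other barrier meets the south side. Some interior lattice points off the barriers are *targets*. Each letter $i$ has an *origin* $o_i$, a lattice point inside the south side, and the origins are in increasing order from west to east. The *size* $N$ of the maze is its number of lattice points.

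A *route* for $i$ is a polygonal curve in the rectangle that starts on the south side at distance less than $\frac12$ from $o_i$, meets only barriers that admit $i$, and ends at distance less than $\frac12$ from some target. The *value* of the maze is the largest number of pairwise disjoint routes with distinct letters. Routes may be arbitrarily close to each other.

A *perfect routing* consists of $k$ disjoint routes, one per letter, that are simple paths in the integer lattice. Each leaves its origin northwards and does not return to the south side. Each contains exactly one target, its endpoint, which it reaches from the south.

### 3.1 Switches

We start from a covering problem that resembles job interval selection [13]. There are $m$ *slots* on a line. A *switch* is a pair $(A,B)$ of disjoint nonempty intervals of slots, called its *sides*.

**Lemma 3.** *Given $s\le2m$ switches on $m$ slots, it is NP-hard to distinguish the following cases.*

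1. *One can select at most one side of each switch so that the selected sides partition the slots.*
2. *Every selection of one side per switch covers at most $\frac{26}{27}m$ slots.*

**Proof.** By Håstad's theorem [9], it is NP-hard to distinguish satisfiable formulas with exactly three literals per clause from those in which every assignment falsifies at least a ninth of the clauses. We may assume that every variable occurs with both signs, since deleting the clauses that contain a pure literal preserves both cases.

The slots are the occurrences of literals, ordered so that the occurrences of each literal are consecutive. A variable $x$ gives a switch whose sides are the occurrences of $x$ and of $\neg x$. A clause with slots $y_1,y_2,y_3$ gives the two switches $(\{y_1\},\{y_2\})$ and $(\{y_2\},\{y_3\})$.

Given a satisfying assignment, select the true side of each variable switch. At most two slots of each clause remain, and its two switches can cover exactly those.

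Conversely, any selection defines an assignment in which the selected literals are true. A falsified clause has three slots that only its own two switches can cover, so one of them is uncovered. In the second case this happens for at least $\frac19\cdot\frac m3$ clauses. ∎

### 3.2 Doors, rooms and boxes

Fix an instance of Lemma 3 and a number $D$. Put $h=81s^2$ and $k=(mh)^D$.

A *door* for an interval $I$ of letters is a rectangle of height 1 and width $|I|+1$. Its vertical sides are walls. Its south side is a lower gate of value $\min I$, and its north side is an upper gate of value $\max I$. Only routes with a letter in $I$ can cross the door, and it has one inner lattice column for each such letter.

A *room* for $I$ is a rectangle bounded by walls, except for one opening in its south side. The opening is the north side of a door for $I$. Therefore:

> (R) A route whose letter is not in $I$ is disjoint from every room for $I$.

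A room of *depth* $d$ is built for an interval of $(mh)^d$ letters. A room of depth 0 is a $4\times4$ square with a target at its center, directly north of the inner column of its door.

For $d\ge1$, split $I$ into $m$ equal consecutive parts, one for each slot. Split each part into $h$ consecutive *groups* of $(mh)^{d-1}$ letters. For each switch $(A,B)$ build a *box* as follows (Figure 1).

- The box has a *hall*, an empty rectangle of height $k+2$, bounded by walls except where doors are attached.
- Two doors, the *entrances*, are attached below its south side. The western one is for the letters in the slots of $A$, and the eastern one is for the letters in the slots of $B$.
- North of the hall stand pairwise disjoint rooms of depth $d-1$, whose doors open onto the hall. From west to east, there is first one room for each group in $B$ and then one for each group in $A$, each side in increasing order. We call these the *subrooms* of the box.

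```
  +---+ +---+ +---+ +---+
  |B1 | |B2 | |A1 | |A2 |      subrooms
  ++=++ ++=++ ++=++ ++=++
+--+=+---+=+---+=+---+=+--+    their doors
|          hall           |
+----+===+-------+===+----+
     +===+       +===+         entrances
       A           B
```

*Figure 1. A box. Gates are drawn as `=`. The two sides have to cross in the hall.*

The walls along the north side of the hall, along the doors of the subrooms, and around the subrooms form a connected set. We call it the *roof* of the box. It touches every subroom.

The room of depth $d$ contains its $s$ boxes stacked from south to north. We leave empty margins of width $k+2$ between consecutive boxes, and between the boxes and the walls of the room.

The maze is a room of depth $D$ for all $k$ letters, surrounded by an empty margin. The origins lie directly south of the inner columns of its door. Each level multiplies the dimensions by a polynomial in $m$ and adds margins of size $k\cdot m^{O(1)}$. Hence $N=m^{O(D)}$.

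### 3.3 Mazes are hard to approximate

**Lemma 4.** *In case 1 of Lemma 3, the maze has a perfect routing.*

**Proof.** In an empty strip with $k$ free rows, up to $k$ disjoint northbound paths can be moved to any new columns that are in the same order. The $j$th path from the west makes its horizontal move in row $j$ if it moves west, and in row $k+1-j$ if it moves east. We call this a *shift*.

We show by induction on $d$ that the letters of a room, entering in order through the columns of its door, can all be led to targets. For $d=0$ the path goes straight north.

For $d\ge1$, consider the boxes from south to north. The letters in the selected side of the next box form an interval. In the margin south of the box, shift these letters to the corresponding entrance. Shift the remaining smaller letters to the western margin and the remaining larger letters to the eastern margin. If the box has no selected side, shift all remaining letters to the western margin.

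Inside the hall, one more shift brings each group to the door of its subroom, and induction applies. Since the selected sides partition the slots, every letter is routed. ∎

**Lemma 5.** *In case 2 of Lemma 3, the maze has value at most $(53/54)^Dk$.*

**Proof.** Fix disjoint routes with distinct letters. We show that at most $(53/54)^d(mh)^d$ of them end in any room of depth $d$. For $d=0$ this follows from (R).

Consider a room of depth $d\ge1$. Say that one of its boxes *serves* a group if some route ends in its subroom for that group.

*No box serves groups from both of its sides.* Let $H$ be the polygon formed by the hall, the entrances, and the doors of the subrooms. Take a route that ends in a subroom of side $A$. By (R), this is the only subroom of the box that it meets. Consider the first time it reaches this subroom, and the last time before that when it is on the south side of an entrance. In between it stays in $H$ and crosses that entrance, which must therefore be the western one.

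So the route joins, within $H$, the western entrance to one of the eastern subrooms. A route of side $B$ would join the eastern entrance to one of the western subrooms. By the crossing fact the two would meet.

*Two boxes serve at most three common groups.* Suppose both serve the groups $I_1<I_2<I_3<I_4$. Take routes for $I_1$ and $I_3$ that end in the first box, and form their union with their two subrooms and the roof of that box. Do the same for $I_2$, $I_4$ and the second box.

Both sets are connected. They are disjoint, because the boxes are disjoint, the routes are disjoint, routes avoid walls, and (R) keeps each route out of the subrooms of the other groups. But the four starting points alternate between the two sets along the south side of the maze. This contradicts the crossing fact.

By the first claim, at most $\frac{26}{27}mh$ groups are served. A group that is served by $t\ge1$ boxes satisfies $t\le1+\binom t2$. So by the second claim, the number of subrooms in which some route ends is at most

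$$\frac{26}{27}mh+3\binom s2\le\frac{26}{27}mh+\frac h{54}\le\frac{53}{54}mh .$$

Applying the induction hypothesis to each of them completes the proof. ∎

Taking $D$ to be a large constant gives the following.

**Theorem 4.** *For every $\alpha>0$, it is NP-hard to distinguish mazes that have a perfect routing from mazes of value at most $\alpha k$. This holds with the maze given explicitly, as a list of its $N$ lattice points and its barriers.*

## 4 Removing more than half is hard

We turn a maze into a terrain. Each letter becomes a long alternating row of pits and peaks. It is easy to connect all the pits, or all the peaks. Doing substantially better will require sending their valleys and ridges side by side through the maze.

### 4.1 The terrain

Take a maze from Theorem 4, with $0<\alpha\le\frac12$. It has at most $N$ letters, at most $N$ gates and fewer than $N$ targets. Let

$$w=\lceil15N^2/\alpha\rceil,\qquad M=wk,\qquad \kappa=k+1,$$

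and let $\delta\ge\kappa$. Scale the maze by the factor $4w$, and take the grid triangulation of the resulting rectangle. The *inner part* of a gate is the path formed by its vertices other than its two endpoints.

The *terminals* of letter $i$ are the vertices $o_i+(j-w,0)$ for $j=1,\dots,2w$. They are *pit terminals* for odd $j$ and *peak terminals* for even $j$. So $2M$ terminals lie along the south side, and the two kinds alternate.

At each target $\tau$, the vertices $\tau+(j-w,0)$ with even $j\in\{1,\dots,2w\}$ are *summits*. Let $S$ be the total number of summits. The rectangle $\tau+[-w-1,w+1]\times[-1,1]$ is the *pad* of $\tau$. Pads are disjoint from each other, from the barriers, and from the south side.

We set $F=f-\delta$ and $C=f+\delta$, where $f$ is given by the following table.

| Vertex | Height $f$ |
|---|---|
| on a wall | $\kappa$ |
| on the inner part of a lower gate of value $\ell$ | $\ell$ |
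| on the inner part of an upper gate of value $\ell$ | $\ell-\kappa$ |
| pit terminal of letter $i$ | $i-2\delta$ |
| peak terminal of letter $i$ | $i-\kappa+2\delta$ |
| summit | $3\delta$ |
| any other vertex (*free*) | $0$ |

The pit terminals of letter $i$ are pits with ceiling $a_i=i-\delta<0$. Its peak terminals are peaks with floor $b_i=i-\kappa+\delta>0$. Among free vertices and vertices on barriers, the table gives the following two rules.

- (V) The floor exceeds $a_i$ exactly on the walls and on the lower gates that do not admit $i$.
- (P) The ceiling is below $b_i$ exactly on the inner parts of the upper gates that do not admit $i$.

A summit has floor $2\delta$, while its neighbors are free and have ceiling $\delta$. So each summit is a local maximum of every realization. As a peak, it is earlier than all peak terminals.

**Lemma 6.** *We have $K\le2M+S+8N$ and $2M-2\le\Gamma\le2M+8N$.*

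**Proof.** Consider the vertices inside one unit square of the original maze, the vertices inside one unit edge of a barrier, and the single lattice points of the maze. These are at most $4N$ connected sets, and $F$ and $C$ are constant on each. Every vertex other than a terminal or a summit lies in one of these sets, or is a free neighbor of one of the first kind.

Thus each of $F$ and $C$ has at most $4N$ plateaus besides the terminals and summits. This gives $\operatorname{lmin}(C)\le M+4N$ and $\operatorname{lmax}(F)\le M+S+4N$. Since $\lambda^+\ge S$, the upper bound on $\Gamma$ follows.

The row just north of the terminals is free. Along it, every pit terminal but the earliest has a valley, and every peak terminal but the earliest has a ridge. Lemma 2 gives $\Gamma\ge2M-2$. ∎

### 4.2 From routes to realizations

**Lemma 7.** *If the maze has a perfect routing, then $\operatorname{rem}^*\ge2M-k$.*

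**Proof.** Replace the scaled path of letter $i$ by $2w$ parallel lanes. Lane $j$ runs at signed distance $j-w$ to the right of the path, and at a bend the lanes turn concentrically. Lane $j$ starts at the $j$th terminal of $i$ and ends at $\tau+(j-w,0)$, where $\tau$ is the target of the path.

Disjoint subgraphs of the original lattice are at distance at least $4w$ after scaling. Hence all lanes are disjoint, and the lanes of $i$ meet only barriers that admit $i$. They contain no terminals or summits except at their ends.

Each even lane ends at a summit, so by (P) it is a ridge of its peak terminal. Extend the odd lanes by one step north, and join them along that row. By (V), the resulting connected set contains a valley for each pit terminal of $i$ except the earliest.

No valley meets a ridge. We have a compatible system of size $k(2w-1)=2M-k$, and Lemma 2 applies. ∎

### 4.3 From realizations to routes

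**Lemma 8.** *If the maze has value $R$, then every realization $T$ satisfies*

$$\operatorname{ext}(T)\ge S+M-wR-7N^2k .$$

**Proof.** Fix a descending and an ascending forest of $T$ as in Observation 1. The *trail* of a pit terminal follows the descending forest until it first reaches a pad or a root. The trail of a peak terminal does the same in the ascending forest. The *destination* of a terminal is the pad in which its trail ends, if there is one, and otherwise the root.

A pit trail of letter $i$ has heights at most $a_i<0$, and a peak trail of letter $i$ has heights at least $b_i>0$. So every pit trail is disjoint from every peak trail. Two trails of the same kind that meet have the same destination.

Let $e$ be the number of destinations that are roots. They lie outside the pads and in distinct local extrema. Therefore

$$\operatorname{ext}(T)\ge S+e. \tag{1}$$

*Step 1: many consecutive terminals share a pad.* For each destination, take its union with all trails that end there. These sets are connected and pairwise disjoint. List the destinations of the $2M$ terminals from west to east. By the crossing fact, this sequence contains no subsequence $x,y,x,y$ with $x\ne y$.

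A sequence with this property on $c$ symbols has at most $2c-1$ maximal runs of equal symbols. This is the Davenport–Schinzel bound of order two [5]. Here $c\le e+N$.

Call two consecutive terminals a *good pair* if they have the same destination. There are thus at least $2M-2e-2N$ good pairs. A good pair consists of a pit terminal and a peak terminal, whose trails are disjoint, so its destination is a pad.

Call a letter *rich* if its terminals contain at least $10N^2$ good pairs, and let $R'$ be the number of rich letters. Any letter contains fewer than $2w$ good pairs, and fewer than $k$ good pairs involve two letters. Hence

$$2M-2e-2N\le2wR'+10N^2k+k,$$

which gives

$$e\ge M-wR'-7N^2k. \tag{2}$$

By (1) and (2), it remains to show that $R'\le R$.

*Step 2: every rich letter has a route.* Let $i$ be rich. At least $10N$ of its good pairs have the same pad $Z$ as their destination. Among these, at least $5N\ge2N+3$ are pairwise disjoint. Taking alternately the peak terminal and the pit terminal from these pairs, we obtain trails

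$$r_0,\ v_1,\ r_1,\ \dots,\ v_{N+1},\ r_{N+1}$$

of letter $i$, in this order along the south side. The $r_j$ are peak trails, the $v_j$ are pit trails, and all of them end in $Z$.

Let $v_j'$ be $v_j$ without its last vertex and edge. It avoids all pads and all peak trails. By (V), it avoids all walls and all lower gates that do not admit $i$.

Let $X$ be the inner part of an upper gate that does not admit $i$. By (P), no $r_j$ meets $X$. Suppose that $v_j'$ and $v_l'$ both meet $X$, with $j<l$. Then

$$v_j'\cup X\cup v_l'\qquad\text{and}\qquad r_j\cup Z\cup r_l$$

are disjoint connected sets. Their terminals appear in the order $v_j,r_j,v_l,r_l$, which contradicts the crossing fact.

So each such gate is met by at most one of the $N+1$ paths $v_j'$. There are at most $N$ gates, so some $v_j'$ meets only barriers that admit $i$. It starts within distance $w$ of $o_i$ and ends within distance $w+2<2w$ of a target. After scaling back, it is a route for $i$.

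*Step 3: these routes are disjoint.* The route $v_j'$ chosen for $i$ starts between the terminals of $r_{j-1}$ and $r_j$. The route of any other letter starts outside that interval. If the two routes met, their union would be connected and disjoint from $r_{j-1}\cup Z\cup r_j$. This again contradicts the crossing fact. Hence $R'\le R$. ∎

**Theorem 5.** *For every $\varepsilon>0$, given a grid terrain with uniform error, it is NP-hard to distinguish between*

$$\operatorname{rem}^*\ge(1-\varepsilon)\,\Gamma\qquad\text{and}\qquad\operatorname{rem}^*\le\left(\tfrac12+\varepsilon\right)\Gamma .$$

*Consequently, unless $\mathrm P=\mathrm{NP}$, the ratio $\frac12$ of Theorem 1 is the best constant achievable in polynomial time.*

**Proof.** We may assume $\varepsilon<\frac12$. Take $\alpha=\varepsilon/2$ and $\delta=\kappa$. The terrain has polynomial size. By the choice of $w$, each of $2$, $k$, $8N$ and $15N^2k$ is at most $\alpha M$. Lemma 6 therefore gives

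$$(2-\alpha)M\le\Gamma\le(2+\alpha)M .$$

If the maze has a perfect routing, Lemma 7 gives $\operatorname{rem}^*\ge(2-\alpha)M\ge(1-\varepsilon)\Gamma$.

If the maze has value at most $\alpha k$, Lemmas 6 and 8 give

$$\operatorname{rem}^*\le M+\alpha wk+15N^2k\le(1+2\alpha)M\le\left(\tfrac12+\varepsilon\right)\Gamma .$$

Since $\Gamma$ is computable by Lemma 1, an algorithm with a constant ratio above $\frac12$ would distinguish the two cases for small enough $\varepsilon$. ∎

## 5 Robustness of the threshold

### 5.1 All intermediate gaps are hard

Theorems 2 and 3 cover bounded and linear gaps. Neither extends to a gap that is any fixed intermediate power of $n$.

**Theorem 6.** *For every fixed $0<c<1$, Theorem 5 holds for terrains with $\Gamma=\Theta(n^c)$.*

**Proof.** Let the terrain of Section 4 have $n_0$ vertices. Place $r=\lceil n_0^{c/(1-c)}\rceil$ copies side by side, identifying the east wall of each with the west wall of the next. This uses at most $rn_0\le(rM)^{1/c}$ vertices. Add rows of free vertices to the north until $n\ge(rM)^{1/c}$. Then $n=\Theta((rM)^{1/c})$.

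The counts of Lemmas 6 and 7 add up over the copies, and the new rows add at most 2 to $K$. In particular $\Gamma=\Theta(rM)=\Theta(n^c)$.

To apply Lemma 8 to one copy, treat the union of its west, north and east walls as one more pad. Trails then stay inside the copy, and there are still at most $N$ pads. By (V), no pit trail reaches the new pad, so it is not the destination of any good pair. The proof goes through unchanged, and the extrema counted for different copies are distinct.

All bounds in the proof of Theorem 5 are thus multiplied by $r$, up to an additive constant that is absorbed by taking $\alpha$ smaller. ∎

### 5.2 Subdividing does not help

For uniform error on a closed surface, the difficulty disappears once the triangulation may be subdivided [2]. We show that this is not so for imprecise terrains. In a subdivision, the floor and ceiling at new vertices are obtained by linear interpolation. The numbers $K$ and $\Gamma$ still refer to the original terrain.

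**Theorem 7.** *For all $\varepsilon,\eta>0$, given a grid terrain whose interval lengths differ by a factor of at most $1+\eta$, it is NP-hard to distinguish the following cases.*

1. *Some realization has at most $K-(1-\varepsilon)\Gamma$ local extrema.*
2. *Every realization of every subdivision has at least $K-(\frac12+\varepsilon)\Gamma$ local extrema.*

**Proof.** Use the terrain of Section 4 with $\delta=\lceil(1+1/\eta)\kappa\rceil$, and lower the ceiling of every wall vertex to $\delta-\kappa$. The interval lengths are now $2\delta$ and $2\delta-2\kappa$. The proofs of Lemmas 6 and 7 are unaffected, since their valleys and ridges avoid walls.

Consider a realization of a subdivision. Barriers and pads are still subcomplexes. The floor exceeds $a_i$ at every point of every wall and of every lower gate that does not admit $i$. The ceiling is now below $b_i$ at every point of every upper gate that does not admit $i$, including its endpoints. So we may take $X$ to be the whole gate in Step 2 of Lemma 8.

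The height at a summit is at least $2\delta$. On the boundary of the union of its six original triangles, the height is at most $\delta$. Hence there is a local maximum in the interior of this union, which lies in a pad. These interiors are disjoint for different summits, so (1) still holds. The rest of the proof of Lemma 8 does not depend on the triangulation, and we conclude as in Theorem 5. ∎

## 6 Discussion

The number of removable local extrema can be approximated within one half, and within no better constant unless P = NP. The optimal ratio is attained by an algorithm that handles only one kind of extremum. Regular meshes and uniform error do not change this, and for nearly uniform error neither does subdivision. What does help is the size of the gap: bounded gaps allow exact solutions, and linear gaps allow approximation schemes.

Three questions remain. First, the exponent in Theorem 2 depends on $\Gamma$. Is the problem fixed-parameter tractable in the gap? Schrijver [12] asks the analogous question for partially disjoint paths.

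Second, our construction uses the boundary of the terrain to keep the terminals from being connected behind their row. It does not settle the threshold for exactly uniform error on a fixed triangulation of a closed surface.

Third, we use many different heights in order to tell the letters apart. We do not know whether there is an approximation scheme when only a bounded number of different intervals occur.
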